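\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\un}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal smoothing indices for the Kac equation]{Optimal Gelfand-Shilov and Gevrey indices for the spatially inhomogeneous non-cutoff Kac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity indices of small fluctuations around the Maxwellian for the spatially inhomogeneous Kac equation, for every angular singularity of order $0<s<1$. The Gevrey index in position is $\max(1,\frac1{2s})$, the Gevrey index in velocity is $\max(\frac1{2s},\frac2{2s+1})$, and the decay index in velocity is $\frac1{2s}$. For generic data none of them can be lowered. Thus for $s>\frac12$ solutions are ultra-analytic in velocity, but less regular than those of the fractional Kolmogorov equation. For $s=\frac12$ analyticity fails by a logarithmic factor, whose exact order we find.
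\end{abstract}

\maketitle

\section{Introduction}

Grazing collisions regularize the solutions of kinetic equations, as Desvillettes~\cite{D} showed for the Kac equation. In the spatially homogeneous case the gain is well understood. For a singularity of order $s$, small fluctuations enter the Gelfand-Shilov space $S^{1/2s}_{1/2s}$~\cite{LMPX2}, and general weak solutions enter the Gevrey class $G^{1/2s}$~\cite{BHRV}. Here $S^\kappa_\nu(\R)$ is defined by the bounds $|v^k\partial_v^lf|\le C^{k+l+1}(k!)^\nu(l!)^\kappa$. In the inhomogeneous case the usual guide is the Kolmogorov equation
$$\partial_tg+v\partial_xg+(-\Delta_v)^sg=0,$$
whose solutions are $G^{1/2s}$ in both variables~\cite{MX1}. This article studies how far the Kac equation follows that model.

The Kac equation is $\partial_tf+v\partial_xf=K(f,f)$, with $x,v\in\R$ and
$$K(g,f)=\int\beta(\theta)\int_\R\big(g(v'_*)f(v')-g(v_*)f(v)\big)dv_*d\theta,$$
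$$v'=v\cos\theta-v_*\sin\theta,\qquad v'_*=v\sin\theta+v_*\cos\theta .$$
All angular integrals are principal values over $|\theta|\le\frac\pi4$. We assume that $\beta$ is even and that
\begin{equation}\label{beta}
\beta(\theta)\approx|\theta|^{-1-2s}\quad\text{for }|\theta|\le\tfrac\pi4,\qquad 0<s<1 .
\end{equation}
This includes the cross section of~\cite{LMPX}. Writing $f=\mu+\sqrt\mu\,g$ with $\mu=(2\pi)^{-1/2}e^{-v^2/2}$, we obtain
\begin{equation}\label{kac}
\partial_tg+v\partial_xg+\cK g=\Gamma(g,g),\qquad g|_{t=0}=g_0,
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}K(\sqrt\mu f,\sqrt\mu g)$ and $\cK=\cK_1+\cK_2$, with $\cK_1=-\Gamma(\sqrt\mu,\cdot)$ and $\cK_2=-\Gamma(\cdot,\sqrt\mu)$.

Lerner, Morimoto, Pravda-Starov and Xu~\cite{LMPX} solved \eqref{kac} on any finite time interval for small data in $H^1_xL^2_v$. They proved Gevrey regularity in $x$ and Gelfand-Shilov regularity in $v$ with index $1+\frac1{2s}$. They asked for the optimal indices, and suggested that the Kolmogorov index $\frac1{2s}$ might be reached. Cao, Li, Xu and Xu~\cite{CLXX} lowered the velocity index to $\frac{3s+1}{2s(s+1)}$. The strongest statement known to us is in the preprint of Cai, Cao and Xu~\cite{CCX}. For a cross section supported in $|\theta|\le\frac\pi2$, it gives the index $\max(1,\frac1{2s})$ for position, velocity and decay. The same Gevrey index is known for the Boltzmann equation with hard potentials~\cite{CLX,LLW}. None of these inhomogeneous results goes beyond analyticity, and we know of no lower bound for the indices of \eqref{kac}.

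Let $\cH=-\partial_v^2+\frac{v^2}4$. Fix $r>\frac12$ and $T>0$, let $\|\cdot\|_{(r,0)}$ be the norm of $H^{(r,0)}=H^r(\R_x;L^2(\R_v))$, and set
$$\|g\|_\cX=\|g\|_{L^\infty([0,T];H^{(r,0)})}+\|\cH^{\frac s2}g\|_{L^2([0,T];H^{(r,0)})}.$$
For $\rho\ge0$ we define
$$\omega_s(\rho)=\begin{cases}\rho^{2s},&s<\frac12,\\ \rho/\log(e+\rho),&s=\frac12,\\ \rho,&s>\frac12,\end{cases}
\qquad
\varphi_s(\rho)=\begin{cases}\rho^{2s},&s<\frac12,\\ \rho/\sqrt{\log(e+\rho)},&s=\frac12,\\ \rho^{s+\frac12},&s>\frac12.\end{cases}$$

\begin{theorem}\label{th1}
Assume \eqref{beta}. There exist $\eps_0,c,C>0$ such that, if $\|g_0\|_{(r,0)}\le\eps_0$, then \eqref{kac} has a weak solution with $\|g\|_\cX\le C\|g_0\|_{(r,0)}$. It is unique among the solutions that are small in $\cX$. For $0<t\le T$,
\begin{multline}\label{main}
\big\|e^{c\,\omega_s(t^{1+\frac1{2s}}|D_x|)}g(t)\big\|_{(r,0)}+\big\|e^{c\,\varphi_s(t^{\frac1{2s}}|D_v|)}g(t)\big\|_{(r,0)}\\
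+\big\|e^{ct|v|^{2s}}g(t)\big\|_{(r,0)}\le C\|g_0\|_{(r,0)} .
\end{multline}
In particular, if $s\ne\frac12$, $\sigma=\max(1,\frac1{2s})$ and $\kappa=\max(\frac1{2s},\frac2{2s+1})$, then for all $k,l,p\ge0$,
\begin{equation}\label{deriv}
\|v^k\partial_v^l\partial_x^pg(t)\|_{L^\infty(\R^2)}\le\frac{C^{k+l+p+1}}{t^{\frac{k+l+(2s+1)p}{2s}+\frac1{4s}}}\,(k!)^{\frac1{2s}}(l!)^\kappa(p!)^\sigma\|g_0\|_{(r,0)} .
\end{equation}
If $s=\frac12$, then \eqref{deriv} holds for any $\sigma=\kappa>1$, with $C$ depending on $\sigma$.
\end{theorem}

To state the converse, let $\omega_s^*=\omega_s$ and $\varphi_s^*=\varphi_s$ when $s\le\frac12$, and let
$$\omega_s^*(\rho)=\rho\,\big(\log(e+\rho)\big)^{\frac12},\qquad\varphi_s^*(\rho)=\rho^{s+\frac12}\big(\log(e+\rho)\big)^{\frac14}\qquad\text{when }s>\tfrac12 .$$
We work in the complete metric space of small physical data
$$\mathcal A=\{g_0\in H^{(r,0)}\text{ real}:\ \|g_0\|_{(r,0)}\le\eps_0/6,\ \ \mu+\sqrt\mu\,g_0\ge0\}.$$

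\begin{theorem}\label{th2}
Assume \eqref{beta} and fix $0<t\le T$. Let $m_1,m_2,m_3\ge0$ be continuous non-decreasing functions such that $m_1/\omega^*_s$, $m_2/\varphi^*_s$ and $m_3/\rho^{2s}$ tend to $+\infty$ as $\rho\to+\infty$. Then, for all $g_0$ outside a meagre subset of $\mathcal A$, none of
$$e^{m_1(|D_x|)}g(t),\qquad e^{m_2(|D_v|)}g(t),\qquad e^{m_3(|v|)}g(t)$$
belongs to $L^2(\R^2)$.
\end{theorem}

With Gevrey classes understood in the $L^2$ sense, these theorems give the optimal indices for every $0<s<1$, and so answer the question of~\cite{LMPX}.

For $s>\frac12$, we obtain $g(t,x,\cdot)\in S^{2/(2s+1)}_{1/2s}$, where both indices are smaller than $1$. The Kolmogorov index $\frac1{2s}$ is reached neither for the derivatives in $x$ nor for those in $v$. The obstruction is linear: at high frequency, $i\xi v+\cK$ has an eigenvalue of size at most $2\xi\sqrt{\log\xi}$, which is much smaller than $\xi^{2s}$.

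For $s<\frac12$, the estimate \eqref{main} is the one stated in~\cite{CCX}, and what is new is its optimality. For $s=\frac12$, the weights in \eqref{main} are exact up to constants, and generically $e^{c|D_x|}g(t)$ and $e^{c|D_v|}g(t)$ are not in $L^2$ for any $c>0$. Hence the analyticity stated in~\cite{CCX} at $s=\frac12$ does not hold for the cross sections \eqref{beta}. The obstruction is now nonlinear. When two waves with velocity frequency $\eta$ interact, their position frequencies add up, while the new velocity frequency is only $\sqrt2\eta$. Repeating this interaction saves a logarithm in the dissipation. No result of~\cite{CCX} is used below.

Two points are left open. For $s>\frac12$, a power of a logarithm separates the weights in the two theorems, which does not affect the indices. Also, as in~\cite{LMPX}, the constant $\eps_0$ depends on $T$.

Several ingredients come from earlier work. Bounded truncations of exponential weights, and a multiplier containing a product of the two frequencies, are used in~\cite{LMPX}. Weights adapted to the transport operator appear in~\cite{MX1,MX2,CCX}. The invariance of $\Gamma$ under the Fourier transform is observed in~\cite{CCX}, and subadditivity in the square of the frequency is exploited in~\cite{BHRV}. Disproving an estimate through the Taylor coefficients of the solution map is familiar from ill-posedness theory, see~\cite{BT}.

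Section~\ref{s2} contains a trilinear estimate for general exponential weights, and Section~\ref{s3} constructs the weight that we need. Section~\ref{s4} solves the Cauchy problem in weighted spaces. Theorem~\ref{th1} is proved in Section~\ref{s5} and Theorem~\ref{th2} in Section~\ref{s6}. An appendix derives \eqref{deriv} from \eqref{main}.

\section{Estimates on the Kac collision operator}\label{s2}

\subsection{The Hermite basis}
We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\jp\cdot=(1+|\cdot|^2)^{1/2}$. Let $A_\pm=\frac v2\mp\partial_v$ and $\cN=A_+A_-=\cH-\frac12$. The functions $\psi_n=(n!)^{-1/2}A_+^n\sqrt\mu$ form an orthonormal basis, with $\cN\psi_n=n\psi_n$ and $A_-\psi_n=\sqrt n\,\psi_{n-1}$.

We use the following consequences of Bobylev's formula, see~\cite[Lemma~2.1]{LMPX} and~\cite{LMPX1}. One has $\Gamma(\psi_k,\psi_l)\in\R\psi_{k+l}$, and
\begin{equation}\label{diag}
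\cK_1=\int\beta(\theta)\big(1-(\cos\theta)^\cN\big)d\theta,\qquad
\cK_2=-\sum_{k\ge1}\alpha_k\mathbb P_{2k},\qquad\alpha_k=\int\beta(\theta)\sin^{2k}\theta\,d\theta,
\end{equation}
where $\mathbb P_n$ is the projection onto $\psi_n$. Hence $\cK\psi_n=\lambda_n\psi_n$, with $\lambda_0=\lambda_2=0$, $\lambda_1>0$, and $1+\lambda_n\approx(1+n)^s$.

The sequence $(\lambda_{2k})$ is non-decreasing and $(\lambda_{2k+1})$ is increasing. Since $|\sin\theta|\le\cos\theta$ and $1-\cos^3\theta\ge\sin^2\theta$, we also have $\lambda_{2k}\le\lambda_{2k+1}\le\lambda_{2k+4}$. Thus
\begin{equation}\label{mono}
\lambda_i\le\lambda_n\ \text{ if }i\le n-2,\text{ or if }i\le n\text{ and }n\text{ is odd};\qquad\lambda_{n+1}\ge\lambda_n-\alpha_1 .
\end{equation}

Let $U$ be the unitary operator $U\psi_n=i^n\psi_n$, a rescaled Fourier transform, and call $y$ the new variable. Then
\begin{equation}\label{U}
U\Gamma(f,g)=\Gamma(Uf,Ug),\quad U\cK=\cK U,\quad U(iv)=2\partial_yU,\quad U(2D_v)=-yU .
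\end{equation}
So multipliers in $D_v$ can be treated as weights in $y$.

\subsection{Trilinear estimates with exponential weights}
We have $v-v'=\tan\frac\theta2\,(v_*+v'_*)$ and $|\theta|\le\frac\pi4$, so that
\begin{equation}\label{rot}
|v'-v|\le|v_*|+|v'_*|,\qquad v'^2-v^2=v_*^2-v_*'^2,\qquad|v_*|+|v'|\le C(|v|+|v'_*|).
\end{equation}
Let $\gamma$ be a function with $|\gamma^{(j)}(v)|\le Be^{-v^2/5}$ for $j\le2$. We define $\Gamma_\gamma$ by
$$(\Gamma_\gamma(f,g),h)=\int\beta(\theta)\iint f(v_*)g(v)\big[\gamma(v'_*)\bar h(v')-\gamma(v_*)\bar h(v)\big]dvdv_*d\theta .$$
A rotation of the variables shows that $\Gamma=\Gamma_{\psi_0}$.

\begin{lemma}\label{tri}
Let $\phi,\phi_1,\phi_2$ be complex valued functions, with $\phi$ bounded and $\re\phi_2$ bounded below. Assume that $\phi,\phi_2$ are $C^2$, that $|\phi^{(j)}|,|\phi_2^{(j)}|\le\jp v^j$ for $j=1,2$, and that
\begin{equation}\label{sub}
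\re\big[\phi(v')-\phi_1(v_*)-\phi_2(v)\big]\le1+\tfrac18v_*'^2\qquad\text{for all }v,v_*,\theta .
\end{equation}
Then, with $C$ depending only on $\beta$, we have for $f\in L^2$
$$\|\cH^{-\frac s2}e^\phi\Gamma_\gamma(f,g)\|\le CB\,\|e^{\phi_1}f\|\,\|\cH^{\frac s2}e^{\phi_2}g\| .$$
\end{lemma}

Multiplication by $e^{\pm\phi}$ or $e^{-\phi_2}$ preserves the domain of $\cH$. By interpolation and duality it is bounded for the norms $\|\cH^{\pm s/2}\cdot\|$, so the statement makes sense.

\begin{proof}
We may assume that $B=1$. Let $F=e^{\phi_1}f$, and let $G=e^{\phi_2}g$ and $h$ be finite combinations of Hermite functions. With $k=e^\phi\bar h$, set
$$I(\theta)=\iint f(v_*)g(v)\gamma(v'_*)k(v')\,dvdv_* .$$
We must bound $\int\beta(\theta)\big(I(\theta)+I(-\theta)-2I(0)\big)d\theta$. By \eqref{sub},
$$\big|e^{\phi(v')-\phi_1(v_*)-\phi_2(v)}\big|\jp{v'_*}^2e^{-v_*'^2/5}\le Ce^{-v_*'^2/20},$$
and by the Cauchy-Schwarz inequality,
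\begin{equation}\label{CS}
\iint|F(v_*)G(v)h(v')|e^{-v_*'^2/20}dvdv_*\le C\|F\|\|G\|\|h\| .
\end{equation}
Hence $|I(\theta)|\le C\|F\|\|G\|\|h\|$.

For any function $h$, write $\tilde h=\jp v^2|h|+\jp v|h'|+|h''|$. Then $\|\tilde h\|\le C\|\cH h\|$. Moreover $\tilde k\le C|e^\phi|\tilde h$ and $\tilde g\le C|e^{-\phi_2}|\tilde G$. At fixed $(v,v_*)$ we have $\partial_\theta v'=-v'_*$ and $\partial_\theta v'_*=v'$. Therefore
$$\big|\partial_\theta^2[\gamma(v'_*)k(v')]\big|\le C\jp{v'_*}^2e^{-v_*'^2/5}\,\tilde k(v'),$$
and \eqref{CS} gives $|I''|\le C\|F\|\|G\|\|\cH h\|$.

We may instead integrate in the variables $(v',v_*)$. Then
$$v=\frac{v'+v_*\sin\theta}{\cos\theta},\qquad v'_*=\frac{v_*+v'\sin\theta}{\cos\theta},\qquad dvdv_*=\frac{dv'dv_*}{\cos\theta},$$
so that $\partial_\theta v=v'_*/\cos\theta$ and $\partial_\theta v'_*=v/\cos\theta$. This yields
$$\big|\partial_\theta^2[\gamma(v'_*)g(v)/\cos\theta]\big|\le C\jp{v'_*}^2e^{-v_*'^2/5}\,\tilde g(v),$$
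and $|I''|\le C\|F\|\|\cH G\|\|h\|$.

Now split $G=\sum G_p$, where $G_p$ contains the modes $4^p\le n+1<4^{p+1}$, and split $h$ in the same way. The contribution of $(G_p,h_q)$ is at most
$$C\|F\|\|G_p\|\|h_q\|\int\beta(\theta)\min(1,4^{\min(p,q)}\theta^2)d\theta\le C2^{-s|p-q|}\|F\|\|\cH^{\frac s2}G_p\|\|\cH^{\frac s2}h_q\| .$$
Summing over $p,q$ and using density ends the proof.
\end{proof}

Taking $\phi=0$, $\phi_1=-cv^2$ and $\phi_2=v^2/8$, with $c>0$ small, we deduce from \eqref{rot} that
\begin{equation}\label{K2}
\|\cH^{-\frac s2}\cK_2f\|\le C\|e^{-cv^2}f\| .
\end{equation}

\begin{lemma}\label{coer}
There exist $\delta_0,c,C>0$ such that, for every bounded $C^2$ function $\phi$ with $|\phi^{(j)}|\le\delta_0\jp v^j$ for $j=1,2$,
$$\re(e^\phi\cK e^{-\phi}G,G)\ge c\|\cH^{\frac s2}G\|^2-C\|G\|^2 .$$
\end{lemma}

\begin{proof}
Suppose first that $|\phi^{(j)}|\le\delta_1\jp v^j$, where $\delta_1$ is a small absolute constant. Then $|\phi(a)-\phi(b)|\le\delta_1(|a-b|+|a-b|^2+|a^2-b^2|)$, and \eqref{rot} gives
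$$|\phi(v')-\phi(v)|\le1+\tfrac18(v_*^2+v_*'^2),\qquad|\phi(v')-\phi(v_*)|\le1+\tfrac18(v^2+v_*'^2).$$
Lemma~\ref{tri} applies to $\Gamma(\psi_0,\cdot)$ with $(\phi_1,\phi_2)=(v^2/8,\phi)$, and to $\Gamma(\cdot,\psi_0)$ with $(\phi_1,\phi_2)=(\phi,v^2/8)$. Thus $|(e^\phi\cK e^{-\phi}G,G)|\le C\|\cH^{s/2}G\|^2$.

For $\phi$ as in the statement, the holomorphic function $z\mapsto(e^{z\phi}\cK e^{-z\phi}G,G)$ obeys this bound on the disc $|z|\le\delta_1/\delta_0$. By the Schwarz lemma, its values at $1$ and $0$ differ by at most $C\delta_0\|\cH^{s/2}G\|^2$. We conclude from $1+\lambda_n\approx(1+n)^s$ by taking $\delta_0$ small.
\end{proof}

\section{A hypoelliptic weight for the transport part}\label{s3}

In the variables $X=2t^{1+\frac1{2s}}\xi$ and $Y=t^{\frac1{2s}}y$, the operator $t(\partial_t+2\xi\partial_y)$ becomes
$$\mathcal D=\big(1+\tfrac1{2s}\big)X\partial_X+\tfrac1{2s}Y\partial_Y+X\partial_Y .$$
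As before, $(Y',Y'_*)$ denotes the rotation of $(Y,Y_*)$ by an angle $|\theta|\le\frac\pi4$.

\begin{proposition}\label{weight}
There exists a continuous function $\Phi(X,Y)\ge0$, smooth in $Y$ and jointly smooth for $X\neq0$, such that
\begin{itemize}
\item[$(i)$] $\omega_s(|X|)+\varphi_s(|Y|)\le C\Phi+C$;
\item[$(ii)$] $|\partial_Y\Phi|\le C\jp Y$, $|\partial_Y^2\Phi|\le C$, and $X\partial_X\Phi$ has polynomial growth;
\item[$(iii)$] $\Phi(X_1+X_2,Y')\le\Phi(X_1,Y_*)+\Phi(X_2,Y)+C\jp{Y'_*}$;
\item[$(iv)$] $\mathcal D\Phi\le C|Y|^{2s}+C|X|\un_{|X|\le1}$.
\end{itemize}
\end{proposition}

Property $(iv)$ requires a term which is odd in $Y$. Such a term is not subadditive, and in $(iii)$ it is compensated by the strict concavity of the other terms.

\begin{proof}
We define three functions of $\rho\ge0$ by
$$\begin{array}{ll}
s<\frac12:&Z=\rho,\qquad\omega=\nu=(1+\rho)^{2s}-1,\\[2pt]
s=\frac12:&Z=\omega=\nu=\rho/\log(e^2+\rho),\\[2pt]
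s>\frac12:&Z=(1+\rho)^{\frac1{2s}}-1,\qquad\omega=\rho+Z,\qquad\nu=\rho .
\end{array}$$
They are smooth, increasing and concave, and they vanish at $0$. Also $\rho\nu'\approx\nu$ and $\rho^2|\nu''|\lesssim\nu$. A direct computation in each case gives, for $\rho\ge1$,
\begin{gather}
2\omega(\rho)-\omega(2\rho)\gtrsim\nu(Z(\rho)),\label{slack}\\
\omega\approx Z^{2s}\approx\rho\,\nu(Z)/Z,\qquad\nu(Z)\lesssim\omega,\qquad\nu(\rho)\lesssim\rho^{2s}.\label{equiv}
\end{gather}
For $s=\frac12$, both sides of \eqref{slack} are of order $\rho/\log^2\rho$ at infinity. We extend $Z$ as an odd function, so that $|Z(a+b)-Z(a)|\le2|Z(b)|$.

For $p\in\R^2$, put $R=\jp p$, $\zeta(p)=\nu(R)p_1p_2/R^2$ and $F(p)=\nu(R)-\eps\zeta(p)$. Define
$$\Phi_0(X,Y)=A\,\omega(|X|)+F\big(Z(X),LY\big).$$
The constants $A>0$, $0<\eps\le1$ and $L\ge1$ are chosen in this order. Until $L$ is fixed, $c$ and $C$ do not depend on it.

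\smallskip\noindent\emph{Step 1: subadditivity.}
We have $|\zeta|\le\nu(R)/2$ and $|\nabla\zeta|\le C\nu(R)/R$, and $\nu(R)/R$ is non-increasing. It follows that
\begin{equation}\label{zeta}
|\zeta(p)-\zeta(q)|\le C\nu(\jp{p-q}).
\end{equation}
Indeed, the first bound suffices if $\jp p\le2\jp{p-q}$. Otherwise $R\ge\jp{p-q}$ on the segment $[p,q]$, and we use the second bound.

Let $p=(Z(X_2),LY)$, $p_*=(Z(X_1),LY_*)$ and $p'=(Z(X_1+X_2),LY')$, with brackets $R$, $R_*$, $R'$. Let $m=\min(R,R_*)$ and $z=\min(|Z(X_1)|,|Z(X_2)|)$. By \eqref{rot},
$$|p'-p|\le CR_*+CL|Y'_*|,\qquad|p'-p_*|\le CR+CL|Y'_*| .$$
Together with \eqref{zeta} and the bound on $|\zeta|$, this gives
$$|\zeta(p')-\zeta(p)-\zeta(p_*)|\le C\nu(m)+CL|Y'_*| .$$
Next, $Y'^2\le Y^2+Y_*^2$ implies $R'\le(R^2+R_*^2)^{1/2}+z\le\max(R,R_*)+\frac m2+z$. Since $\nu(m/2)\le(1-c)\nu(m)$, we obtain
$$\nu(R')\le\nu(R)+\nu(R_*)-c\,\nu(m)+\nu(z).$$
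Finally, concavity and \eqref{slack} give
$$\omega(|X_1+X_2|)\le\omega(|X_1|)+\omega(|X_2|)-c\,\nu(z)+C .$$
With $A$ large and $\eps$ small, $\Phi_0$ satisfies $(iii)$ for every $L$.

\smallskip\noindent\emph{Step 2: transport.}
We claim that, for $L$ large,
\begin{equation}\label{HJ}
\mathcal D\Phi_0+\omega(|X|)\le C_L|Y|^{2s}+C_L|X|\un_{|X|\le1}.
\end{equation}
Let $p=(Z(X),LY)$. Since $|\nabla F|\le C\nu(R)|p|/R^2$ and $|XZ'(X)|\le|Z(X)|$, we have
$$\mathcal D\Phi_0+\omega(|X|)\le C\omega(|X|)+C\nu(R)\frac{|p|^2}{R^2}+LX\partial_{p_2}F .$$
If $|X|\le1$, the right-hand side is at most $C_L(|X|+|Y|^{2s})$.

Let $|X|\ge1$. Note that $\partial_{p_2}F=-\eps\nu(R)p_1/R^2+O(\nu(R)|p_2|/R^2)$. Fix $\eta>0$ small compared with $\eps$. Where $|p_2|\le\eta|p_1|$, we have $R\approx|Z(X)|$. By \eqref{equiv}, the right-hand side is then at most $(C-cL)\omega(|X|)$, which is negative for $L$ large. We fix such an $L$. Where $|p_2|>\eta|p_1|$, we have $|Y|\ge c_L|Z(X)|$. By \eqref{equiv}, both $\omega(|X|)$ and $\nu(R)$ are then at most $C_L|Y|^{2s}$, while
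$$|X\partial_{p_2}F|\le C|X|\,\nu(|Z|)/|Z|\le C\omega(|X|).$$
This proves \eqref{HJ}. If $s<\frac12$, the function $\Phi=\Phi_0$ has all the required properties.

\smallskip\noindent\emph{Step 3: the velocity weight for $s\ge\frac12$.}
Let $q(a)=(1+a)^{s+\frac12}$ if $s>\frac12$, and $q(a)=1+\omega(a)$ if $s=\frac12$. Set
$$\Psi=\big(\omega(|X|)^2+q(Y^2)\big)^{1/2}.$$
This function satisfies $(i)$ and $(ii)$. It satisfies $(iii)$ by Minkowski's inequality, because $\sqrt q$ is increasing and concave and $Y'^2\le Y^2+Y_*^2$. We also have
$$X\partial_X\Psi\le\omega(|X|),\qquad Y\partial_Y\Psi\le C|Y|^{2s},\qquad|X\partial_Y\Psi|=|XY|\,q'(Y^2)/\Psi .$$
If $s>\frac12$, the last quantity is at most $C\min(1,|X|)\jp Y^{2s}$. If $s=\frac12$, it is at most $|Y|\log(e^2+|X|)/\log(e^2+Y^2)$. This is $O(|Y|)$ when $|X|\le\max(1,Y^2)$, and $O(\omega(|X|))$ otherwise. In all cases $\mathcal D\Psi\le C\omega(|X|)+C|Y|^{2s}$. By \eqref{HJ}, we can take $\Phi=\Phi_0+\eps'\Psi$ with $\eps'>0$ small.
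\end{proof}

\section{Local existence and uniqueness with exponential weights}\label{s4}

Let $\hat g$ be the Fourier transform in $x$. By \eqref{U}, equation \eqref{kac} can be written in either of the forms
\begin{align}
\partial_tu+i\xi yu+\cK u&=\tilde\Gamma(u,u),& u&=\hat g,\quad y=v,\label{V}\\
\partial_tu+2\xi\partial_yu+\cK u&=\tilde\Gamma(u,u),& u&=U\hat g,\label{F}
\end{align}
where $\tilde\Gamma(f,g)(\xi)=\frac1{2\pi}\int\Gamma(f(\xi-\xi'),g(\xi'))d\xi'$. We keep the same notation for the norms on the Fourier side, and we set $\|S\|_\cY=\|\cH^{-s/2}S\|_{L^2([0,T];H^{(r,0)})}$. Let $\mathcal T=\partial_t$ for \eqref{V}, and $\mathcal T=\partial_t+2\xi\partial_y$ for \eqref{F}. Let $\Xi$ be $\R$ or $[0,\infty)$.

Consider a continuous function $\phi(t,\xi,y)\ge0$ on $[0,T]\times\Xi\times\R$, which is $C^2$ in $y$ and $C^1$ in $t>0$. We assume that $\partial_t\phi$ has polynomial growth in $y$, locally uniformly in $t>0$. We call $\phi$ \emph{$M$-admissible} if
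\begin{itemize}
\item[(A1)] $|\partial_y^j\phi|\le M\jp y^j$ for $j=1,2$;
\item[(A2)] $\phi(t,\xi_1+\xi_2,y')\le\phi(t,\xi_1,y_*)+\phi(t,\xi_2,y)+M\jp{y'_*}^2$;
\item[(A3)] $\mathcal T\phi\le M|y|^{2s}+b(t,\xi)$, where $b\ge0$ and $\int_0^Tb(t,\xi)dt\le M$.
\end{itemize}

\begin{proposition}\label{exist}
There exist $\eps_0,C>0$ with the following properties.

For complex data with $\|u_0\|_{(r,0)}\le2\eps_0$, equations \eqref{V} and \eqref{F} have a unique small solution in $\cX$. It is continuous in time and depends holomorphically on $u_0$.

For each $M$ there is $\delta_M>0$ such that, if $\phi$ is $M$-admissible, $0\le\delta\le\delta_M$, $u_0$ is supported in $\xi\in\Xi$ and $\|e^{\delta\phi(0)}u_0\|_{(r,0)}\le2\eps_0$, then
$$\|e^{\delta\phi}u\|_\cX\le C\|e^{\delta\phi(0)}u_0\|_{(r,0)} .$$
\end{proposition}

\begin{proof}
We first fix $\xi$ and consider the linear equation with a source $S$. Let $P_\xi=i\xi v+\cK$. The operator $\cK$ is non-negative and commutes with $\cH$, and $|\re(i\xi vu,\cH^ku)|\le C_k|\xi|\|\cH^{k/2}u\|^2$. Hence the Galerkin method in the Hermite basis gives a Schwartz solution for Schwartz data and sources. The same holds for the adjoint equation, so weak solutions are unique. The contraction semigroup $e^{-tP_\xi}$ is strongly continuous in $\xi$.

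The bounded functions $\phi_n=\phi/(1+\phi/n)$ are $M'$-admissible, with $M'$ depending only on $M$. Indeed, $a\mapsto a/(1+a/n)$ is increasing, concave and $1$-Lipschitz on $[0,\infty)$. Let $W=e^{\delta\phi_n}$, with $\delta M'$ small. For a Schwartz solution $u$ of the linear equation and $G=Wu$, Lemma~\ref{coer} and (A3) give
\begin{multline*}
\frac12\frac d{dt}\|G\|^2+c\|\cH^{\frac s2}G\|^2\le(C+\delta b)\|G\|^2+\delta M'\||y|^sG\|^2\\
+\|\cH^{-\frac s2}WS\|\|\cH^{\frac s2}G\| .
\end{multline*}
Since $\||y|^sG\|\le C\|\cH^{s/2}G\|$, the second term on the right is absorbed. Gronwall's lemma, density and integration in $\xi$ yield
\begin{equation}\label{lin}
\|Wu\|_\cX\le C_0\big(\|W(0)u_0\|_{(r,0)}+\|WS\|_\cY\big).
\end{equation}
By (A1) and (A2), Lemma~\ref{tri} applies to each pair of frequencies. As $r>\frac12$, the space $L^2(\jp\xi^{2r}d\xi)$ is a convolution algebra. Therefore
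\begin{equation}\label{bil}
\|W\tilde\Gamma(f,g)\|_\cY\le C_0\|Wf\|_{L^\infty([0,T];H^{(r,0)})}\|Wg\|_\cX .
\end{equation}
The constant $C_0$ depends only on $\beta,r,T$. We take $\eps_0=(16C_0^3)^{-1}$.

With $W=1$, these estimates show that the Picard map is a contraction of the ball of radius $4C_0\eps_0$ in $\cX$. The iterates starting from $0$ are polynomials in $u_0$ and converge uniformly, which gives the first assertion. If $u_0$ is supported in $\Xi$, then so are the iterates. By \eqref{lin}, \eqref{bil} and induction, they satisfy $\|Wu\|_\cX\le2C_0\|W(0)u_0\|_{(r,0)}$. We pass to the limit in the iteration, and then let $n\to\infty$ by Fatou's lemma.
\end{proof}

\section{Gelfand-Shilov and Gevrey regularizing effect}\label{s5}

\begin{proof}[Proof of Theorem~\ref{th1}]
For \eqref{F}, take $\phi=\Phi(X,Y)$ with $X=2t^{1+\frac1{2s}}\xi$ and $Y=t^{\frac1{2s}}y$. Conditions (A1) and (A2) follow from Proposition~\ref{weight}, with $M$ depending on $T$. Moreover
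$$\mathcal T\phi=t^{-1}\mathcal D\Phi\le C|y|^{2s}+Ct^{-1}|X|\un_{|X|\le1},$$
and the integral of the last term over $t>0$ is bounded uniformly in $\xi$. So $\phi$ is admissible. It is constant at $t=0$, and $e^{\delta\phi(0)}\le2$ for $\delta$ small. Proposition~\ref{exist} and property $(i)$ of $\Phi$ bound the first two terms in \eqref{main}.

For \eqref{V}, take $\phi=(1+t^{1/s}v^2)^s$. This is an increasing concave function of $v^2$, so (A2) follows from $v'^2\le v^2+v_*^2$. Condition (A1) is clear, and $\partial_t\phi\le|v|^{2s}$. This bounds the third term in \eqref{main}. The estimate \eqref{deriv} is derived in Section~\ref{app}.
\end{proof}

\section{Optimality of the regularizing effect}\label{s6}

In this section $t$ is fixed, constants may depend on it, and $\Sigma(g_0)=g(t)$. We let $m$ be one of the three operators $m_1(|D_x|)$, $m_2(|D_v|)$, $m_3(|v|)$. We assume that
\begin{equation}\label{hyp}
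\{g_0\in\mathcal A:\ e^m\Sigma(g_0)\in L^2\}\ \text{ is not meagre in }\mathcal A,
\end{equation}
and we derive a contradiction in each case. This will prove Theorem~\ref{th2}.

\subsection{Reduction to uniform estimates for complex data}

\begin{lemma}\label{baire}
Under \eqref{hyp}, there exist $\vartheta,\eps_1,C>0$ such that $\|e^{\vartheta m}\Sigma(g_0)\|_{L^2}\le C$ for all complex $g_0$ with $\|g_0\|_{(r,0)}\le\eps_1$.
\end{lemma}

\begin{proof}
The sets $\{g_0\in\mathcal A:\|e^m\Sigma(g_0)\|_{L^2}\le n\}$ are closed. One of them therefore contains a neighbourhood in $\mathcal A$ of some point $g_*$.

Any complex $h$ with $\|h\|_{(r,0)}\le1$ can be written as $h=\sum_{j=1}^4i^jh_j$, with $h_j\ge0$ and $\|h_j\|_{(r,0)}\le1$. To see this, decompose $\jp{D_x}^rh$ pointwise, and recall that $\jp{D_x}^{-r}$ has a positive kernel. For $a\ge0$, consider
$$F(z_0,\dots,z_4)=\un_{m\ge a}\,\Sigma\Big(z_0g_*+\sum_{j=1}^4z_jh_j\Big).$$
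This $L^2$-valued function is holomorphic on the polydisc $|z_0|<2$, $|z_j|<\eps_0/6$, with a bound independent of $a$ and $h$.

Choose $\eta>0$ small and then $\eta'>0$ small, both independent of $h$. On the real box $1-2\eta\le z_0\le1-\eta$, $0\le z_j\le\eta'$, the argument of $\Sigma$ lies in $\mathcal A$ and in the above neighbourhood. So $\|F\|\le ne^{-a}$ on this box. The two-constants theorem, applied in each variable in turn, gives $\|F\|\le Ce^{-2\vartheta a}$ on the closed polydisc of half the radii, for some $\vartheta>0$. We take $z_0=0$ and $z_j=i^j\eps_0/12$, and we sum over the spectral slices $a\le m<a+1$.
\end{proof}

By Cauchy's formula, the Taylor coefficients of $z\mapsto\Sigma(zg_0)$ satisfy the same bound. The first one is $e^{-t(v\partial_x+\cK)}g_0$. Concentrating $\hat g_0$ at one frequency and using Fatou's lemma, we get
\begin{equation}\label{fibre}
\|e^{\vartheta m}e^{-tP_\xi}u\|\le C\jp\xi^r\|u\|,\qquad\xi\in\R,\ u\in L^2(\R_v).
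\end{equation}
Here $m_1(|D_x|)$ is to be read as $m_1(|\xi|)$.

\subsection{The decay index, and the case $s<\frac12$}
We have $\|v\psi_n\|^2=2n+1$ and $\|v^2\psi_n\|\le C(n+1)$. By the Paley-Zygmund inequality, a fixed fraction of the mass of $\psi_n$ lies in $|v|\ge\sqrt n$. By \eqref{U}, the same holds for $2D_v$ in place of $v$. Taking $\xi=0$ and $u=\psi_n$ in \eqref{fibre} gives $m_j(\sqrt n/2)\le Cn^s$ for $j=2$ or $3$. This is a contradiction for $m_3$ in all cases, and for $m_2$ when $s<\frac12$.

For $m_1$, let $u(\tau)=e^{-\tau P_\xi}\psi_0$. As long as $u\ne0$, put $\pi_n=\|\mathbb P_nu\|^2/\|u\|^2$ and $E=\sum(n+1)\pi_n$. Since $[\cN,v]=A_+-A_-$, we deduce from \eqref{mono} that
$$E'\le2|\xi|\sqrt E-\sum_{n,k}(n-k)(\lambda_n-\lambda_k)\pi_n\pi_k\le2|\xi|\sqrt E+\alpha_1 .$$
Hence $E\le C\jp\xi^2$ for $\tau\le t$. By Jensen's inequality,
$$-\frac d{d\tau}\log\|u\|=\sum\lambda_n\pi_n\le CE^s .$$
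So $u$ does not vanish, and $\|u(t)\|\ge e^{-C\jp\xi^{2s}}$. Then \eqref{fibre} gives $m_1(|\xi|)\le C\jp\xi^{2s}$, which is a contradiction when $s<\frac12$.

\subsection{The case $s>\frac12$: a small eigenvalue at high frequency}

\begin{proposition}\label{eig}
Let $s>\frac12$. For $\xi$ large, $P_\xi$ has a real eigenvalue $0\le\lambda\le2\xi\sqrt{\log\xi}$. It has an eigenvector $u\in\mathscr S(\R)$ such that $Uu=\sum a_n\psi_n$ with all $a_n\ge0$.
\end{proposition}

\begin{proof}
Let $\Lambda=2\xi\sqrt{\log\xi}$. For $\lambda\in[0,\Lambda]$, put $b=\lambda/\xi$ and $w_n=(\lambda-\lambda_n)/\xi$. Writing $a_n=\sqrt{n!}\,c_n$, the eigenvalue equation becomes
\begin{equation}\label{rec}
(n+1)c_{n+1}=c_{n-1}+w_nc_n,\qquad c_{-1}=0,\quad c_0=1 .
\end{equation}
Each $c_n$ is a polynomial in $\lambda$, and two consecutive terms never vanish together. The numbers $d_n=(-1)^nc_n$ satisfy $(n+1)d_{n+1}=d_{n-1}-w_nd_n$.

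Choose $n_0$ such that $\lambda_n>\Lambda$ for $n\ge n_0$. If $d_nd_{n+1}\ge0$ for some $n\ge n_0$, then all the terms from $d_{n+2}$ on have the same strict sign. We say that $\lambda$ is of type $+$ or $-$ according to this sign. Both types are open conditions. Otherwise we say that $\lambda$ is of type $0$. In that case $c_n$ has a constant sign for $n\ge n_0$, and \eqref{rec} gives $|a_n|\le\sqrt n\,|w_n|^{-1}|a_{n-1}|$ for $n>n_0$. Since $s>\frac12$, this ratio tends to $0$. So a value of type $0$ is an eigenvalue, with a Schwartz eigenvector.

For $\lambda=0$, all $d_n$ are non-negative and all $c_{2k}$ are positive. In particular $0$ is of type $+$. Let $I\subset[0,\Lambda]$ be a compact interval containing $0$ and consisting of values of type $+$. By compactness, there is $n_1$ such that $d_n>0$ on $I$ for all $n\ge n_1$.

\smallskip\noindent\emph{Step 1: $c_{2k}>0$ on $I$ for all $k$.}
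Otherwise, consider the smallest $\lambda\in I$ at which some $c_{2k}$ vanishes. All the even terms are non-negative there. If $w_{2k-1}\ge0$, then $w_i\ge0$ for $i\le2k-1$ by \eqref{mono}, and \eqref{rec} gives $c_{2k}>0$. Hence $w_{2k-1}<0$, and also $w_{2k+1}<0$. From $0=c_{2k-2}+w_{2k-1}c_{2k-1}$ and $c_{2k-1}\ne0$, we get $c_{2k-1}>0$. Then $c_{2k+1}>0$, and $(2k+2)c_{2k+2}=w_{2k+1}c_{2k+1}<0$. This is a contradiction.

\smallskip\noindent\emph{Step 2: $Q(y)=\sum d_ny^n$ is positive for $y\ge0$ and $\lambda\in I$.}
Since $|w_n|\le C(1+n)^s$ with $s<1$, the function $Q$ is entire and depends continuously on $\lambda$. By \eqref{diag} and \eqref{rec},
\begin{equation}\label{ode}
\xi\big(Q'+(b-y)Q\big)=\int\beta(\theta)\big[Q(y)-Q(y\cos\theta)\big]d\theta-\sum_{k\ge1}\alpha_kc_{2k}y^{2k}.
\end{equation}
We have $Q(0)=1$, and $Q(y)>0$ for $y$ large, uniformly on $I$. For $\lambda=0$ we have $Q\ge1$ on $[0,\infty)$. If the claim fails, take the smallest $\lambda\in I$ for which $Q$ has a zero $y>0$. Then $Q\ge0$ on $[0,\infty)$, so $Q'(y)=0$. The left-hand side of \eqref{ode} vanishes at $y$, whereas the right-hand side is negative by Step~1.

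\smallskip\noindent\emph{Step 3: $\Lambda\notin I$ when $\xi$ is large.}
Suppose that $\Lambda\in I$. Take $\lambda=\Lambda$, so that $b=2\sqrt{\log\xi}$, and let $V(y)=e^{by-y^2/2}Q(y)>0$. For $0\le y\le b$ we have $by(1-\cos\theta)\ge\frac12y^2\sin^2\theta$. So \eqref{ode} implies on this interval that
$$\xi V'(y)\le\int\beta(\theta)\big[V(y)-V(y\cos\theta)\big]d\theta-\alpha_1c_2\,y^2e^{by-y^2/2}.$$
Near $0$ we have $V=1-\frac{b\lambda_1}{2\xi}y^2+O(y^3)$, so $V'<0$ for small $y>0$. At a first zero of $V'$ in $(0,b]$, the integral would be non-positive and the inequality would fail. Thus $V$ decreases on $[0,b]$, and the integral is non-positive throughout. For $\xi$ large, $c_2=\frac12(1+bw_1)\ge\frac12$. Integrating over $[b-1,b]$, we obtain
$$V(b)\le1-c\,\xi^{-1}e^{b^2/2}=1-c\,\xi<0,$$
which contradicts Step~2.

\smallskip
There is therefore a smallest $\lambda\in(0,\Lambda]$ which is not of type $+$. By openness it is of type $0$, so it is an eigenvalue. By Step~1 and continuity, its even terms are non-negative, and hence $c_n>0$ for $n\ge n_0$. Suppose that $j$ is the largest index with $c_j<0$. Then $(j+2)c_{j+2}=c_j+w_{j+1}c_{j+1}$ forces $w_{j+1}>0$. By \eqref{mono}, $w_i>0$ for $i\le j-1$, so that $c_j\ge0$. This contradiction shows that all $a_n$ are non-negative.
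\end{proof}

Inserting this eigenvector in \eqref{fibre} gives $m_1(\xi)\le C\xi\sqrt{\log\xi}$. This settles the case of $m_1$.

For $m_2$, let $\rho$ be large, and choose
$$\xi=\rho^{s+\frac12}(\log\rho)^{-\frac14},\qquad n=\lceil2e^2\rho^2\rceil,\qquad\Theta=\varphi_s^*(\rho).$$
Then $\lambda+n^{s+\frac12}/\xi\le C\Theta$, and $\Theta=o(n^s)$ because $s>\frac12$. Normalize $\|u\|=1$. Since $\sum\lambda_ja_j^2=\lambda$, we have $\sum_{j\le n}a_j^2\ge\frac12$. By \eqref{rec} and positivity,
$$\sqrt j\,a_{j-1}\le\sqrt{j+1}\,a_{j+1}+\lambda_ja_j/\xi .$$
Therefore
$$\max(a_{j-1},a_j)\le\sqrt{1+1/j}\,\big(1+Cj^{s-\frac12}/\xi\big)\max(a_j,a_{j+1}).$$
Multiplying these inequalities, we find that $\max(a_n,a_{n+1})\ge e^{-C\Theta}$.

Fix $B>0$ and let $k=\lfloor B\Theta\rfloor$. For $\rho$ large we have $k\le n/2$. Since $y=A_++A_-$ and all $a_j\ge0$,
$$\|y^kUu\|\ge\|A_-^kUu\|\ge(n/2)^{k/2}\max(a_n,a_{n+1})\ge(e\rho)^ke^{-C\Theta}.$$
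On the other hand, for $\rho$ large and $|y|\ge\rho$,
$$\vartheta m_2(|y|/2)\ge B\varphi_s^*(|y|)\ge B\Theta|y|/\rho\ge k\log(|y|/\rho).$$
Hence \eqref{fibre} gives $\|y^kUu\|\le\rho^k\|e^{\vartheta m_2(|y|/2)}Uu\|\le\rho^ke^{C\Theta}$. Thus $k\le C\Theta$ with $C$ independent of $B$, which is false for $B$ large.

\subsection{The case $s=\frac12$: repeated frequency doubling}
We work with \eqref{F} and $\Xi=[0,\infty)$. Let $J$ be a large integer, and set
$$N=2^J,\qquad\xi_0=N^2,\qquad\ell=\xi_0/J,\qquad w=\xi_0^{-r-1}\un_{[\xi_0,\xi_0+1/N]}(\xi)\,\un_{[\ell,\ell+1]}(y).$$
Then $\|w\|_{(r,0)}\le C/\xi_0$. For $|z|\le1$, let $u=\sum_{k\ge1}z^ku_k$ be the solution with datum $zw$. The coefficient $u_k$ is supported in $k\xi_0\le\xi\le k\xi_0+k/N$. All constants below are independent of $J$. We write $\mathcal E$ for any non-negative quantity bounded by $Ce^{-c\ell^2}$.

\smallskip\noindent\emph{Step 1: the solution stays in the region $y>\ell/2$.}
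Let $F$ be smooth and non-increasing, equal to $1$ on $[0,\frac14]$ and to $0$ on $[1,\infty)$. Put $\phi(y)=\ell^2F(y_+^2/\ell^2)$, where $y_+=\max(y,0)$. This function is admissible uniformly in $\ell$. Indeed, (A1) is clear, and (A3) holds because $\xi\phi'\le0$. For (A2), the identity $y=y'\cos\theta+y'_*\sin\theta$ gives $y_+^2\le(y'_+)^2+y_*'^2$, whence $\phi(y')\le\phi(y)+Cy_*'^2$. As $\phi$ vanishes on the support of $w$, Proposition~\ref{exist} yields
\begin{equation}\label{loc}
\sup_{0\le\tau\le T}\|\un_{y\le\ell/2}\,u(\tau)\|_{(r,0)}\le\mathcal E .
\end{equation}

\smallskip\noindent\emph{Step 2: comparison with a positive equation.}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-\frac18,\frac18]$ and supported in $[-\frac14,\frac14]$. Put $\gamma=\psi_0\chi(\cdot/\ell)$ and
$$\Gamma^+(f,g)=\tilde\Gamma_\gamma(\un_{y>\ell/2}f,g),$$
where the tilde again denotes convolution in $\xi$. The loss term of $\Gamma^+$ vanishes, because $\gamma(y_*)=0$ for $y_*>\ell/2$. Hence $\Gamma^+(f,g)\ge0$ when $f,g\ge0$. Lemma~\ref{tri} applies to $\psi_0-\gamma$ with $B=\mathcal E$. Together with \eqref{K2} and \eqref{loc}, it gives
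$$\|\tilde\Gamma(u,u)-\Gamma^+(u,u)\|_\cY+\|\cK_2u\|_\cY\le\mathcal E .$$
The estimates \eqref{lin} and \eqref{bil}, with $W=1$, hold equally for $\cK_1$ and $\Gamma^+$, uniformly in $\ell$. So the problem
$$\partial_\tau p+2\xi\partial_yp+\cK_1p=\Gamma^+(p,p),\qquad p(0)=zw,$$
has a solution $p=\sum z^kp_k$ of size $O(1/\xi_0)$, and $\|u-p\|_\cX\le\mathcal E$. By Cauchy's formula, uniformly in $k$,
\begin{equation}\label{cmp}
\|p_k\|_\cX\le C,\qquad\|u_k-p_k\|_\cX\le\mathcal E .
\end{equation}
The operators $(\cos\theta)^\cN$ have positive kernels by Mehler's formula. By \eqref{diag} and Trotter's formula, the flow of $2\xi\partial_y+\cK_1$ preserves positivity. By induction, $p_k\ge0$ for all $k$. Also $p_k$ is supported in the same $\xi$-interval as $u_k$.

\smallskip\noindent\emph{Step 3: a lower bound for $p_N$.}
Set $t_j=jt(1-J^{-1/2})/J$ for $0\le j\le J$, and $t_{J+1}=t$. For $0\le j\le J$, let $y_j(\tau)$ be the affine functions of slope $2^{j+1}\xi_0$ determined by
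$$y_0(0)=\ell,\qquad y_{j+1}(t_{j+1})=\sqrt2\,y_j(t_{j+1}).$$
The ratios $q_j=y_j(t_j)/(2^j\xi_0)$ satisfy $q_0=1/J$ and $q_{j+1}\le(q_j+2t/J)/\sqrt2$. So $q_j\le C/J$. It follows that $y_j\ge\ell$ on $[t_j,t_{j+1}]$, and that
\begin{equation}\label{cost}
\int_{t_j}^{t_{j+1}}y_j\le\frac{C2^j\xi_0}{J^2}\quad(j<J),\qquad\int_{t_J}^ty_J\le\frac{CN\xi_0}J,\qquad y_J(t)\approx\frac{N\xi_0}{\sqrt J}.
\end{equation}

For $a\ge1$, let $e_a(y)=e^{-(y-a)^2/4}$. The generating function of the Hermite polynomials gives
$$(\cos\theta)^\cN e_a=e_a\exp\Big(-\frac{ay}2(1-\cos\theta)+\frac{a^2}8\sin^2\theta\Big).$$
Since $s=\frac12$, we deduce that
$$\cK_1e_a\le e_a\int\beta(\theta)\min(1,a|y|\theta^2)d\theta\le C(a+|y|)e_a .$$
Consider the non-negative quantities
$$M_j(\tau)=\iint p_{2^j}(\tau,\xi,y)\,e_{y_j(\tau)}(y)\,dyd\xi .$$
On the support of $p_{2^j}$ we have $|2\xi-y_j'|\le2$. We test the equation against $e_{y_j}$, and we bound the contribution of $|y-y_j|\ge y_j$ by \eqref{cmp}. Whenever $y_j\ge\ell$, this gives
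\begin{equation}\label{Mj}
M_j'\ge-Cy_jM_j-\mathcal E+S_j,
\end{equation}
where $S_0=0$ and $S_{j+1}=\iint\Gamma^+(p_{2^j},p_{2^j})\,e_{y_{j+1}}dyd\xi\ge0$. The other source terms are non-negative and have been dropped.

Let $t_{j+1}-\xi_0^{-4}\le\tau\le t_{j+1}$. In the integral defining $S_{j+1}$, we keep only the region
$$0\le\theta+\tfrac\pi4\le\xi_0^{-4},\qquad|y-y_j|\le\ell/20,\qquad|y_*-y_j|\le\ell/20 .$$
There $y_*>\ell/2$ and $|y'_*|\le\ell/8$. For $\theta=-\frac\pi4$ we have the identity
$$y_*'^2+(y'-\sqrt2\,y_j)^2=(y-y_j)^2+(y_*-y_j)^2 .$$
Moving $\theta$ within its interval, and replacing $\sqrt2\,y_j$ by $y_{j+1}$, changes the left-hand side by $O(\ell N\xi_0\cdot\xi_0^{-4})=o(1)$. Hence $\gamma(y'_*)e_{y_{j+1}}(y')\ge c\,e_{y_j}(y)e_{y_j}(y_*)$ in this region, and
\begin{equation}\label{Sj}
S_{j+1}(\tau)\ge c\,\xi_0^{-4}\big(M_j(\tau)-\mathcal E\big)_+^2 .
\end{equation}

Let $E_j=-\log\min_{[t_j,t_{j+1}]}M_j$. Note that $N\xi_0/J=N^3/J$ is $o(\ell^2)$. Thus the errors $\mathcal E$ can be absorbed as long as $E_j=O(N\xi_0/J)$. We have $M_0(0)\ge c\,\xi_0^{-r-1}/N$. Integrating \eqref{Mj} and using \eqref{Sj}, we obtain
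$$E_0\le C\log\xi_0+C\int_{t_0}^{t_1}y_0,\qquad E_{j+1}\le2E_j+C\log\xi_0+C\int_{t_{j+1}}^{t_{j+2}}y_{j+1}.$$
By \eqref{cost} and induction,
$$2^{-j}E_j\le C\log\xi_0+C(j+1)\xi_0/J^2\le C\xi_0/J\qquad(j<J).$$
This justifies the absorption at each step. The last step gives $E_J\le CN\xi_0/J$. With \eqref{cmp}, we conclude that
\begin{equation}\label{low}
\Big|\iint u_N(t,\xi,y)\,e_{y_J(t)}(y)\,dyd\xi\Big|\ge e^{-CN\xi_0/J}.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
For $J$ large, Lemma~\ref{baire} and Cauchy's formula give $\|e^{\vartheta m}u_N(t)\|_{L^2}\le C$, where $m$ is now $m_1(\xi)$ or $m_2(|y|/2)$. Recall that $u_N$ is supported in $N\xi_0\le\xi\le N\xi_0+1$, and that $\log(N\xi_0)\approx J$. In the first case, \eqref{low} gives
$$m_1(N\xi_0)\le CN\xi_0/J\le C\omega_s(N\xi_0).$$
In the second case, let $\rho=y_J(t)/4\approx N\xi_0/\sqrt J$. The left-hand side of \eqref{low} is at most $Ce^{-\vartheta m_2(\rho)}+Ce^{-c\rho^2}$. Therefore
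$$m_2(\rho)\le CN\xi_0/J\le C\varphi_s(\rho).$$
Both inequalities are impossible as $J\to\infty$. This completes the proof of Theorem~\ref{th2}.\qed

\section{Appendix}\label{app}

We deduce \eqref{deriv} from \eqref{main}. Let $h=t^{\frac1{2s}}$, and set $a=hv$, $b=h\partial_v$ and $d=th\partial_x$. Here all norms are those of $H^{(r,0)}$, and we normalize $g(t)$ by dividing it by $\|g_0\|_{(r,0)}$. The inequality $\rho^ke^{-c\rho^{1/\alpha}}\le C^k(k!)^\alpha$ and \eqref{main} give
$$\|a^kg\|\le C^{k+1}(k!)^{\frac1{2s}},\qquad\|b^lg\|\le C^{l+1}(l!)^\kappa,\qquad\|d^pg\|\le C^{p+1}(p!)^\sigma .$$
The operator $d$ commutes with $a$ and $b$. By the Cauchy-Schwarz inequality, $w=d^pg$ satisfies the first two bounds with an additional factor $C^p(p!)^\sigma$. Since $[b,a]=h^2\le C$, integration by parts and Leibniz's formula give
$$\|a^kb^lw\|^2\le C^{k+l}\sum_{j\le\min(l,2k)}j!\,\|b^{2l-j}w\|\,\|a^{2k-j}w\| .$$
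As $\kappa+\frac1{2s}\ge1$, we have
$$j!\,((2l-j)!)^\kappa((2k-j)!)^{\frac1{2s}}\le((2l)!)^\kappa((2k)!)^{\frac1{2s}}.$$
It follows that
$$\|a^kb^ld^pg\|\le C^{k+l+p+1}(k!)^{\frac1{2s}}(l!)^\kappa(p!)^\sigma .$$
Finally we apply the Sobolev inequality $\|F\|_{L^\infty(\R^2)}^2\le Ch^{-1}\|F\|\,\|bF\|$ to $F=a^kb^ld^pg$. This gives \eqref{deriv}.

\end{document}
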